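# The Logarithmic Barrier in Population Spectrum Estimation and Its Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax rate for estimating the population spectral distribution from data $Y=BX$ is studied when $d/n\to c>0$ and the entries of $X$ are i.i.d. with an arbitrary known law. If $c$ exceeds the mass of the singular part of this law, no estimator has Wasserstein error of smaller order than $1/\log n$, and only analytic population linear spectral statistics can be estimated at a polynomial rate. This covers every law with a density, at every aspect ratio. Under a fourth moment condition the rate $1/\log n$ is attained. For laws without a singular continuous part the threshold is sharp: below it, the error is $\mathcal O(n^{-1/2})$ or exponentially small.

## 1 Introduction

Eigen-inference seeks the eigenvalues of a covariance matrix $\Sigma=BB^\top\in\mathbb R^{d\times d}$ from a data matrix

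$$Y=BX\in\mathbb R^{d\times n},$$

where $X$ has i.i.d. standardized entries with law $P$ and $d$ is comparable to $n$. Its targets are the population spectral distribution and the population linear spectral statistics (PLSS),

$$H_B:=\frac1d\sum_{j=1}^d\delta_{\lambda_j(\Sigma)},\qquad L_B(g):=\int g\,dH_B .$$

Deitmar (2025) estimates $L_B(g)$ with error $\mathcal O(n^{\varepsilon-1})$ when $g$ is holomorphic on a sufficiently large domain. On numerical evidence, he also suggests that $H_B$ itself might not be estimable faster than $1/\log n$. This leaves open whether the logarithm and the need for holomorphy belong to the problem, or only to methods built on the Marchenko–Pastur equation.

The question cannot be settled by studying sample eigenvalues. For non-Gaussian $P$ they are far from sufficient, the matrix $B$ is itself identifiable up to signed permutations of its columns, and the Fisher information may be infinite.

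This paper shows that the answer is governed by the Lebesgue decomposition of $P$. Suppose that $P$ has a finite fourth moment and consists of atoms of total mass $\mathfrak a$ and an arbitrary absolutely continuous part. Then the minimax Wasserstein risk over well-conditioned $B$ is

$$\asymp\frac1{\log n}\quad\text{if }\lim\frac dn>\mathfrak a,\qquad\qquad \mathcal O(n^{-1/2})\quad\text{if }\lim\frac dn<\mathfrak a .$$

The main contribution is the lower bound. It holds for all estimators that use the full data matrix and know $P$, needs no regularity of the density, and is valid right up to the threshold. It follows from a general result, Theorem 2.11, on singular values observed through arbitrary memoryless channels.

### 1.1 Model and notation

Let $\mathfrak a(P)$ be the total mass of the atoms of $P$, and let $\mathfrak s(P)\ge\mathfrak a(P)$ be the mass of the part of $P$ that is singular to Lebesgue measure. Fix $0<\lambda_-<\lambda_+$, and let $\mathcal B_d$ be the set of $B\in\mathbb R^{d\times d}$ with $\lambda_-I\preceq BB^\top\preceq\lambda_+I$. The minimax risks are

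$$\mathcal R_n:=\inf_{\hat H}\sup_{B\in\mathcal B_d}\mathbb E\,W_1(\hat H,H_B),\qquad \mathcal R_n(g):=\inf_{\hat L}\sup_{B\in\mathcal B_d}\mathbb E\,|\hat L-L_B(g)|,$$

where the estimators are measurable functions of $Y$ that may depend on $P$. Between two spectral distributions, the Wasserstein distance $W_1$ is the mean absolute difference of the ordered eigenvalues.

Total variation distance, with values in $[0,1]$, is written $\mathrm{TV}$. Spaces of matrices and tensors carry the Euclidean inner product, with norm $|\cdot|$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable. The orthogonal projection onto $F$ is $\Pi_F$, and $(i)_j:=i(i-1)\cdots(i-j+1)$. Positive constants $c,C$ may change from line to line and never depend on the dimensions.

### 1.2 Origin of the threshold

A row of $B^{-1}$ has $d$ unknown entries. Each entry of the corresponding row of $X$ that falls on an atom gives an exact linear equation for them, and there are about $\mathfrak a(P)n$ such equations. It is therefore natural that $B$ can be recovered when $\mathfrak a(P)n>d$.

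Counting says nothing about the spectrum in the opposite case, since the spectrum involves only $d$ of the $d^2$ parameters. The lower bound shows that any positive fraction of undetermined parameters suffices to hide it at resolution $1/\log n$.

### 1.3 Overview of the literature

#### 1.3.1 Eigen-inference

Consistent estimators of $H_B$ were obtained by El Karoui (2008) and Ledoit and Wolf (2015). Parametric models are treated by Bai et al. (2010) and Li et al. (2013). The moment method of Kong and Valiant (2017), with its degree optimized, gives $\mathcal R_n=\mathcal O(\log\log n/\log n)$. Their sample size lower bound concerns fixed moments in the regime $n\ll d$. A lower bound of order $1/\log n$ for $d\asymp n$ does not appear to have been published for any entry law.

#### 1.3.2 Lower bounds for spectral problems

Linear sketches of Schatten norms are studied by Li et al. (2014) and Yang (2026). For spectra of quantum states, lower bounds are due to Fanizza et al. (2026) and Wang (2026), and Bakshi et al. (2026) match the latter. These observation models differ from the present one.

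Several known ideas enter the proofs below.

- Priors with matching moments go back to Lepski et al. (1999) and Cai and Low (2011).
- Second moment calculations for a planted spike are standard (see Perry et al., 2018).
- The comparison of a channel with an erasure channel is due to Polyanskiy and Wu (2017).
- Higher-order scores are used as in the bounds of Bhattacharyya (1946).
- Lemma 3.1 is in the spirit of Stein's method for Haar measure (Chatterjee, 2007). It uses the near-orthogonality of overlapping maximally entangled projections, familiar from quantum information theory.

#### 1.3.3 Recovery of discrete and sparse factors

Odlyzko (1988) showed that the span of not too many random sign vectors typically contains no other sign vectors, apart from their negatives. Spielman et al. (2012) recover sparse factors by searching the row space of $Y$. For sparse factors, the counting threshold was predicted with methods of statistical physics (see Kabashima et al., 2016). Theorem 2.5 follows this line of thought and is included to show that the threshold in the lower bound is sharp.

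### 1.4 Organization of the paper

Section 2 states the results. Section 3 shows that invariant functions of high degree cannot be predicted from incomplete observations of a Gaussian matrix, and Section 4 deduces Theorem 2.11. The lower bounds for covariance matrices are proved in Section 5, and the recovery result in Section 6. The appendix contains the proofs of two lemmas and a list of symbols.

## 2 Main results

**Assumption 2.1** (Main assumptions).

- (A1) The dimension $d=d_n$ satisfies $c_n:=d/n\to c_\infty\in(0,\infty)$.
- (A2) The entries of $X$ are real and i.i.d. with a fixed law $P$ of mean zero and variance one.
- (A3) The fourth moment of $P$ is finite.

**Remark 2.2** (Discussion of assumptions). Condition (A3) is used only for upper bounds. The lower bounds remain true if $P$ is unknown or if $\mathcal B_d$ is enlarged, for example to all $B$ with $\|\Sigma\|\le\lambda_+$.

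### 2.1 Estimation of the population spectral distribution

**Theorem 2.3** (Logarithmic barrier). *Suppose (A1) and (A2) hold and $c_\infty>\mathfrak s(P)$. Then there are a constant $c>0$ and a fixed $1$-Lipschitz function $g$ such that, for all large $n$,*

$$\mathcal R_n\ \ge\ \mathcal R_n(g)\ \ge\ \frac c{\log n}.$$

The rate is attained by a variant of the estimators of El Karoui (2008) and Li et al. (2013).

**Lemma 2.4** (Upper bound by Marchenko–Pastur inversion). *Under (A1)–(A3) it holds that $\mathcal R_n\le C/\log n$. If $g$ is holomorphic in a neighborhood of $[\lambda_-,\lambda_+]$, then $\mathcal R_n(g)=\mathcal O(n^{-\omega})$ for some $\omega>0$. Both bounds are attained by one estimator, which uses only the sample eigenvalues and does not depend on $P$.*

**Theorem 2.5** (Recovery below the threshold). *Suppose (A1) and (A2) hold and $c_\infty<\mathfrak a(P)$. There are an estimator $\hat\Sigma$ and an event of probability at least $1-Ce^{-cn}$ on which the following holds for every invertible $B$.*

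- *a) If $P$ has an atom other than zero, then $\hat\Sigma=\Sigma$.*
- *b) Otherwise $\hat\Sigma=B\,\mathrm{diag}(|X_1|^2/n,\dots,|X_d|^2/n)\,B^\top$, where $X_i$ is the $i$-th row of $X$.*

*Consequently $\mathcal R_n\le Ce^{-cn}$ in case (a), and $\mathcal R_n\le Cn^{-1/2}$ in case (b) under (A3).*

The three statements combine as follows.

**Corollary 2.6** (Phase transition). *Suppose Assumption 2.1 holds and $P$ has no singular continuous part. Then*

$$\mathcal R_n\asymp\frac1{\log n}\ \text{ if }c_\infty>\mathfrak a(P),\qquad \mathcal R_n=\mathcal O(n^{-1/2})\ \text{ if }c_\infty<\mathfrak a(P).$$

**Remark 2.7** (Examples and scope). For Gaussian, uniform or any other absolutely continuous entries satisfying (A3), the rate is $1/\log n$ however small $c_\infty$ is. For $c_\infty>1$ it is $1/\log n$ for every law satisfying (A3). For Rademacher entries the risk jumps from exponentially small to order $1/\log n$ at $c_\infty=1$.

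On $[\lambda_-,\lambda_+]$ the distance $W_1$ is bounded by a multiple of the Kolmogorov distance. Theorem 2.3 therefore also proves the barrier for distribution functions suggested by Deitmar (2025), whenever $c_\infty>\mathfrak s(P)$.

The range $\mathfrak a(P)\le c_\infty\le\mathfrak s(P)$ is not treated. It is a single point unless $P$ has a singular continuous part. The estimator of Theorem 2.5 is an exhaustive search on exact data, and no claim of computational efficiency is made.

### 2.2 Estimation of population linear spectral statistics

**Theorem 2.8** (Necessity of analyticity). *Suppose (A1) and (A2) hold and $c_\infty>\mathfrak s(P)$. If a Lipschitz function $g$ on $[\lambda_-,\lambda_+]$ satisfies $\mathcal R_n(g)=\mathcal O(n^{-\omega})$ for some $\omega>0$, then $g$ is real analytic on $(\lambda_-,\lambda_+)$.*

Under (A3), Lemma 2.4 gives the converse up to the behavior at the two endpoints. For $c_\infty<\mathfrak a(P)$, in contrast, Theorem 2.5 gives the rate $n^{-1/2}$ for every Lipschitz $g$.

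### 2.3 Singular values under arbitrary memoryless observation

Fix $\kappa,\theta\in(0,1)$, and let $m,N\to\infty$ with $m/N\to\kappa$.

**Definition 2.9** (Weak measurement). A *measurement* of $M\in\mathbb R^{m\times N}$ is given by finitely many matrices $A_e\in\mathbb R^{m\times N}$ and Markov kernels $Q_e$ from $\mathbb R$ to standard Borel spaces. Its outputs $y_e\sim Q_e(\langle A_e,M\rangle)$ are independent given $M$. Put

$$\tau_e:=\sup_{|z-z'|\le2}\mathrm{TV}\big(Q_e(z),Q_e(z')\big).$$

The measurement is *$(\theta,\varepsilon)$-weak* if

$$\sum_e\tau_e\le(1-\theta)mN\qquad\text{and}\qquad\sum_e|A_e|^2\le\varepsilon mN .$$

**Definition 2.10** (Planted prior). Put $\ell:=\lfloor\theta m/8\rfloor$, $\rho:=1-1/N$ and

$$J:=\big\{t>0:\ |t^2-(1+\kappa-\theta\kappa/4)|\le\sqrt\kappa/2\big\}\subset(\tfrac12,2).$$

For a probability measure $\mu$ on $J$, let $\pi_\mu$ be the law of $M=\sqrt\rho\,M^0+\sqrt{1-\rho}\,Z$, where

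$$M^0:=\sqrt N\sum_{l=1}^\ell t_lu_lv_l^\top+(I-UU^\top)G(I-VV^\top).$$

Here $U=(u_1,\dots,u_\ell)$ and $V=(v_1,\dots,v_\ell)$ are uniformly distributed orthonormal frames in $\mathbb R^m$ and $\mathbb R^N$. The matrices $G$ and $Z$ are standard Gaussian, each $t_l$ has law $\mu$, and all these objects are independent.

**Theorem 2.11** (Hidden singular values). *There are $\varepsilon,C_*>0$, depending only on $\theta$, such that the following holds for all large $N$. If $\mu_0$ and $\mu_1$ are probability measures on $J$ with the same moments up to order $\lceil C_*\log N\rceil$, then for every $(\theta,\varepsilon)$-weak measurement the laws of $(y_e)_e$ under $\pi_{\mu_0}$ and $\pi_{\mu_1}$ are within total variation distance $1/N$.*

The priors do not depend on the measurement. The numbers $t_l$ are exact singular values of $M^0/\sqrt N$ and make up a positive fraction of its spectrum.

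## 3 Invariant functions of Gaussian matrices

Let $3\le p\le q$ and $\mathcal H:=\mathbb R^p\otimes\mathbb R^q=\mathbb R^{p\times q}$. A function on $\mathcal H$, or a tensor in $\mathcal H^{\otimes r}$, is called *invariant* if it is fixed by the natural action of $O(p)\times O(q)$. The $r$ factors of $\mathcal H^{\otimes r}$ are called legs. For an operator $D$ on $\mathcal H$, the operator $D^{(l)}$ applies $D$ to leg $l$. For $x\in\mathcal H^{\otimes j}$, the contraction of $T$ with $x$ on the first $j$ legs is written $T[x]\in\mathcal H^{\otimes(r-j)}$.

Throughout this section, $F\subset\mathcal H$ is a subspace with $\dim F\ge\vartheta pq$, where $\vartheta\in(0,1)$.

**Lemma 3.1** (Invariant tensors have many legs in $F$). *Let $T\in\mathcal H^{\otimes r}$ be symmetric and invariant. Let $T_{i}$ be its component in the eigenspace of $\sum_l\Pi_F^{(l)}$ with eigenvalue $i$. Then for every integer $k\le\min(r,p)$,*

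$$\sum_{i\le\vartheta r/8}|T_i|^2\le e^{-\vartheta^2k/768}\,|T|^2 .$$

**Lemma 3.2** (Contraction with a product). *If $T\in\mathcal H^{\otimes r}$ is invariant, $1\le s\le r$, and $f_1,\dots,f_s\in\mathcal H$ are unit vectors, then*

$$|T[f_1\otimes\dots\otimes f_s]|^2\le(2s/q)^{s/2}|T|^2 .$$

Let $\phi$ be the probability density proportional to $\exp(-1/(1-x^2))\mathbf 1_{|x|<1}$. From now on, $(\zeta_e)_e$ are i.i.d. with density $\phi$ and independent of everything else.

**Lemma 3.3** (Higher scores). *There is an absolute constant $C_0$ such that $I_a:=\int_{-1}^1(\phi^{(a)})^2/\phi\le C_0^a(a!)^4$ for all $a\ge0$.*

**Theorem 3.4** (Unpredictability of invariant functions). *There is $\eta=\eta(\vartheta)>0$ with the following property. Let $f_e\in F$ be finitely many vectors with $\sum_e\langle f_e,x\rangle^2\le\eta|x|^2$ for all $x\in\mathcal H$. For $G$ standard Gaussian in $\mathcal H$, put*

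$$O:=\big(\Pi_{F^\perp}G,\ (\langle f_e,G\rangle+\zeta_e)_e\big).$$

*Suppose $k\le p$ and $16k^{27}\le q$. If $\psi(G)\in L^2$ is invariant and orthogonal to all polynomials in $G$ of degree at most $k$, then*

$$\big\|\mathbb E[\psi(G)\mid O]\big\|_2\le4e^{-\vartheta^2k/1536}\,\|\psi(G)\|_2 .$$

### 3.1 Proof of Lemma 3.1

Assume $|T|=1$. Put $s:=\vartheta/192$, $K:=I-s\Pi_F$ and $b_j:=\langle T,K^{(1)}\cdots K^{(j)}T\rangle$.

i) *Splitting the projection.* Let $\bar\Pi$ be the average of $\Pi_F$ over conjugation by $O(p)$. Then

$$\Pi_F=\frac{\dim F}{pq}I+\Delta_1+\Delta_2,\qquad\Delta_1:=\Pi_F-\bar\Pi,\qquad\Delta_2:=\bar\Pi-\frac{\dim F}{pq}I .$$

Both $\Delta_1$ and $\Delta_2$ have norm at most one. The partial trace of $\Delta_1$ over $\mathbb R^p$ vanishes, as does that of $\Delta_2$ over $\mathbb R^q$. Let $\Delta$ be either one, and let $\mathbb R^\nu$ be the corresponding factor.

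ii) *Writing $\Delta$ as a sum of double commutators.* Let $\mathsf X$ range over the matrices $e_ae_b^\top-e_be_a^\top$ with $a<b\le\nu$, acting on this factor of $\mathcal H$. Direct multiplication gives $\sum_{\mathsf X}\mathsf X^2=(1-\nu)I$. If $\Xi$ has vanishing partial trace over the factor, it also gives $\sum_{\mathsf X}\mathsf X\Xi\mathsf X=\Xi^{\mathsf t}$, the partial transpose in that factor. Hence, for such $\Xi$,

$$\|\Xi^{\mathsf t}\|\le(\nu-1)\|\Xi\|,\qquad\sum_{\mathsf X}[\mathsf X,[\mathsf X,\Xi]]=-2(\nu-1)\Xi-2\Xi^{\mathsf t}.$$

The choice $\Xi:=(\Delta^{\mathsf t}-(\nu-1)\Delta)/(2\nu(\nu-2))$ therefore satisfies

$$\Delta=\sum_{\mathsf X}[\mathsf X,[\mathsf X,\Xi]],\qquad\|\Xi\|\le2/\nu. \tag{3.1}$$

iii) *Interaction between legs.* Fix $j<k$. For $i\le j$ one has

$$\sum_{\mathsf X}\mathsf X^{(i)}\mathsf X^{(j+1)}=\nu\Omega_i-\mathsf S_i .$$

Here $\mathsf S_i$ swaps the $\mathbb R^\nu$-factors of legs $i$ and $j+1$, and $\Omega_i$ projects these two factors onto $\nu^{-1/2}\sum_ae_a\otimes e_a$. For $i\ne i'$ it holds that $\Omega_i\Omega_{i'}\Omega_i=\nu^{-2}\Omega_i$, so $\|\Omega_i\Omega_{i'}\|=1/\nu$.

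For an operator $D$ on $\mathcal H$, consider the map $\mathcal D:x\mapsto(\Omega_iD^{(i)}x)_{i\le j}$. The off-diagonal blocks of $\mathcal D\mathcal D^\top$ are

$$\Omega_iD^{(i)}(D^\top)^{(i')}\Omega_{i'}=(D^\top)^{(i')}\,\Omega_i\Omega_{i'}\,D^{(i)},$$

and have norm at most $\|D\|^2/\nu$. Since $j\le\nu$, it follows that $\|\mathcal D\|^2\le2\|D\|^2$. Composing two such maps gives $\|\sum_iD_1^{(i)}\Omega_iD_2^{(i)}\|\le2\|D_1\|\|D_2\|$. Bounding the $j$ swap terms separately yields

$$\Big\|\sum_{i\le j}\sum_{\mathsf X}(D_1\mathsf XD_2)^{(i)}\,\mathsf X^{(j+1)}\Big\|\le3\nu\,\|D_1\|\,\|D_2\|. \tag{3.2}$$

iv) *A recursion for $b_j$.* By invariance, the antisymmetric operator $\sum_l\mathsf X^{(l)}$ annihilates $T$. Hence $\langle T,[\sum_l\mathsf X^{(l)},W]T\rangle=0$ for every operator $W$. Take $W=K^{(1)}\cdots K^{(j)}[\mathsf X,\Xi]^{(j+1)}$, sum over $\mathsf X$, and use (3.1). With $T':=(K^{(1)}\cdots K^{(j)})^{1/2}T$ this gives

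$$\langle T,K^{(1)}\cdots K^{(j)}\Delta^{(j+1)}T\rangle=s\sum_{i\le j}\sum_{\mathsf X}\Big\langle T',\big(K^{-1/2}[\mathsf X,\Pi_F]K^{-1/2}\big)^{(i)}[\mathsf X,\Xi]^{(j+1)}T'\Big\rangle .$$

Expanding both commutators produces four sums of the form (3.2) with $\|D_1\|\|D_2\|\le2$, each multiplied on one side by $\Xi^{(j+1)}$. As $|T'|^2=b_j$, the right-hand side has modulus at most $4s\cdot6\nu\cdot(2/\nu)\,b_j=48sb_j$. Applying this to $\Delta_1$ and $\Delta_2$ shows

$$b_{j+1}\le(1-s\vartheta+96s^2)\,b_j=(1-\vartheta^2/384)\,b_j .$$

Thus $b_k\le e^{-\vartheta^2k/384}$.

v) *Conclusion.* Define a random set $\mathcal S\subset\{1,\dots,r\}$ by

$$\mathbb P(\mathcal S=S)=\Big|\prod_{l\in S}\Pi_F^{(l)}\prod_{l\notin S}\Pi_{F^\perp}^{(l)}\,T\Big|^2 .$$

Then $\mathbb P(\#\mathcal S=i)=|T_i|^2$, and the law of $\mathcal S$ is permutation invariant because $T$ is symmetric. Jensen's inequality, applied conditionally on $\#\mathcal S$, gives

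$$b_k=\mathbb E(1-s)^{\#(\mathcal S\cap\{1,\dots,k\})}\ge\mathbb E(1-s)^{k\#\mathcal S/r}\ge(1-s)^{k\vartheta/8}\,\mathbb P(\#\mathcal S\le\vartheta r/8).$$

The claim follows from $(1-s)^{-k\vartheta/8}\le e^{\vartheta^2k/768}$. ∎

### 3.2 Proof of Lemma 3.2

Let $x=f_1\otimes\dots\otimes f_s$. Let $W$ be Haar distributed on $O(q)$, acting on every leg, and put $\Gamma:=\mathbb E[(Wx)(Wx)^\top]$. Invariance gives $|T[x]|^2=\mathbb E|T[Wx]|^2\le\|\Gamma\|\,|T|^2$. Moreover,

$$\|\Gamma\|^2\le\operatorname{tr}\Gamma^2=\mathbb E\prod_{i=1}^s\langle f_i,Wf_i\rangle^2 .$$

By the singular value decomposition of $f_i$, the variable $\langle f_i,Wf_i\rangle$ is a convex combination of variables distributed as $W_{11}$. Since $\mathbb EW_{11}^{2s}\le(2s/q)^s$, the inequalities of Minkowski and Hölder bound the last display by $(2s/q)^s$. ∎

### 3.3 Proof of Theorem 3.4

Put $\gamma:=\vartheta/8$ and $j:=\lfloor\gamma k/2\rfloor$. If $j=0$, the claim is trivial, so assume $j\ge1$.

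i) *Hermite decomposition.* Write $\psi=\sum_{r>k}\psi_r$, where $\psi_r$ is the Hermite component of degree $r$. It corresponds to a symmetric invariant tensor $T^r\in\mathcal H^{\otimes r}$, normalized by $|T^r|=\|\psi_r\|_2$. Split $\psi_r=\sum_i\psi_{r,i}$ according to the Hermite degree $i$ in the variable $\Pi_FG$. The tensor of $\psi_{r,i}$ is $(T^r)_i$. Let $\psi^{\rm low}$ be the sum of all $\psi_{r,i}$ with $i\le\gamma r$, and let $\psi^{\rm high}:=\psi-\psi^{\rm low}$. Lemma 3.1 gives

$$\|\psi^{\rm low}\|_2\le e^{-\vartheta^2k/1536}\|\psi\|_2 . \tag{3.3}$$

The estimates below are first applied to finite partial sums of $\psi^{\rm high}$, and extend to the full sum by $L^2$-continuity.

ii) *Integration by parts along $F$.* For a tuple $\mathbf e=(e_1,\dots,e_j)$ of labels, let $\alpha_e$ be the number of occurrences of $e$, and put

$$f_{\mathbf e}:=f_{e_1}\otimes\dots\otimes f_{e_j},\qquad\partial_{\mathbf e}:=\partial_{f_{e_1}}\cdots\partial_{f_{e_j}},\qquad h_{\mathbf e}:=\prod_e\frac{\phi^{(\alpha_e)}(\zeta_e)}{\phi(\zeta_e)} .$$

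Fix $\Pi_{F^\perp}G$ and the noisy observations $w_e$. The likelihood $\mathcal L(x)=\prod_e\phi(w_e-\langle f_e,x\rangle)$ on $F$ is smooth with bounded derivatives, and these vanish wherever $\mathcal L$ does. For the standard Gaussian expectation $\mathbb E_F$ on $F$,

$$(i)_j\,\mathbb E_F[\psi_{r,i}\,\mathcal L]=\mathbb E_F\langle\nabla_F^j\psi_{r,i},\nabla_F^j\mathcal L\rangle .$$

Bayes' formula turns this into

$$\mathbb E[\psi^{\rm high}\mid O]=(-1)^j\,\mathbb E\Big[\sum_{\mathbf e}\Psi_{\mathbf e}(G)\,h_{\mathbf e}\ \Big|\ O\Big],\qquad\Psi_{\mathbf e}:=\sum_{r>k}\sum_{i>\gamma r}\frac{\partial_{\mathbf e}\psi_{r,i}}{(i)_j}. \tag{3.4}$$

iii) *The second moment.* Each multi-index $\alpha$ arises from $j!/\prod_e\alpha_e!$ tuples, which contribute equal terms to (3.4). Terms whose multi-indices have different supports are orthogonal, because $G$ and $\zeta$ are independent and $\int\phi^{(a)}=0$ for $a\ge1$. At most $2^j$ multi-indices share a support. By Cauchy–Schwarz,

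$$\big\|\mathbb E[\psi^{\rm high}\mid O]\big\|_2^2\le2^jj!\sum_{\mathbf e}\|\Psi_{\mathbf e}\|_2^2\prod_e\frac{I_{\alpha_e}}{\alpha_e!}.$$

For fixed $\mathbf e$, the functions $\partial_{\mathbf e}\psi_{r,i}$ are orthogonal for distinct pairs $(r,i)$, and $\|\partial_{\mathbf e}\psi_r\|_2^2=(r)_j|T^r[f_{\mathbf e}]|^2$. For $i>\gamma r$ one has $(i)_j\ge(\gamma r/2)^j\ge j!$. Together with Lemma 3.3 this yields

$$\big\|\mathbb E[\psi^{\rm high}\mid O]\big\|_2^2\le\Big(\frac{4C_0}\gamma\Big)^j\sum_{r>k}\sum_{\mathbf e}|T^r[f_{\mathbf e}]|^2\prod_e(\alpha_e!)^3. \tag{3.5}$$

iv) *Repeated labels.* Let $t(\mathbf e):=\sum_e\lfloor\alpha_e/6\rfloor$. From $\alpha_e!\le120\,j^{6\lfloor\alpha_e/6\rfloor}$ it follows that

$$\prod_e(\alpha_e!)^3\le120^{3j}j^{18t(\mathbf e)} .$$

A tuple with $t(\mathbf e)=t$ is constant on each of $t$ disjoint sets of six positions, and there are at most $j^{6t}$ such families of sets. Fix one family. By the assumption on the $f_e$, summing over the labels in the other $j-6t$ positions costs a factor $\eta^{j-6t}$.

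The same assumption gives $|f_e|^2\le\eta$ and $\sum_e|f_e|^2\le\eta pq$, hence $\sum_e|f_e|^{12}\le\eta^6q^2$. Lemma 3.2 with $s=6t\le j$ now shows that the tuples belonging to the family contribute at most

$$\eta^{j-6t}(\eta^6q^2)^t(2j/q)^{3t}\,|T^r|^2=\eta^j(8j^3/q)^t\,|T^r|^2$$

to $\sum_{\mathbf e}|T^r[f_{\mathbf e}]|^2$. The inner sum in (3.5) is therefore at most

$$(120^3\eta)^j\,|T^r|^2\sum_{t\ge0}(8j^{27}/q)^t\le2\,(120^3\eta)^j\,|T^r|^2 .$$

v) *Choice of $\eta$.* For $\eta:=\gamma/(16\cdot120^3C_0)$, the bound (3.5) becomes $\|\mathbb E[\psi^{\rm high}\mid O]\|_2\le\sqrt2\,2^{-j}\|\psi\|_2$. Since $j\ge\vartheta k/16-1$, adding (3.3) proves the theorem. ∎

## 4 Proof of Theorem 2.11

Two further lemmas are needed. The first says that planting one singular value inside the bulk of a Gaussian matrix costs only a polynomial factor in $L^2$.

**Lemma 4.1** (Second moment of a planted singular value). *Let $p,q\ge4$ and $\rho\in(0,1)$. Let $u\in\mathbb R^p$ and $v\in\mathbb R^q$ be uniform unit vectors and $G,Z\in\mathbb R^{p\times q}$ standard Gaussian, all independent. Let $\Lambda_\sigma$ be the density of*

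$$\sqrt\rho\,\big(\sigma uv^\top+(I-uu^\top)G(I-vv^\top)\big)+\sqrt{1-\rho}\,Z$$

*with respect to the standard Gaussian measure. If $|\sigma^2-(p+q-6)|\le\rho\sqrt{(p-3)(q-3)}$, then*

$$\|\Lambda_\sigma(G)\|_2^2\le4\sqrt{pq}\,(1-\rho^2)^{-5/2}.$$

**Lemma 4.2** (Comparison with erasure). *Consider two laws for a finite real vector $(z_e)_e$. Let $y_e\sim Q_e(z_e)$ be conditionally independent, and let $\tau_e$ be as in Definition 2.9. Let $S$ be an independent random set that contains each $e$ independently with probability $\tau_e$. Write $\mathrm{TV}(W)$ for the distance between the two laws of an observation $W$. Then*

$$\mathrm{TV}\big((y_e)_e\big)^2\le\mathrm{TV}\big((z_e+\zeta_e)_e,\ S,\ (z_e)_{e\in S}\big).$$

### 4.1 Proof of Lemma 4.1

i) *Reduction to two overlaps.* Let $x,x'$ be independent copies of $\sigma uv^\top+(I-uu^\top)G(I-vv^\top)$. Mehler's formula gives

$$\|\Lambda_\sigma(G)\|_2^2=\mathbb E\Big[(1-\rho^2)^{-pq/2}\exp\Big(\frac{2\rho\langle x,x'\rangle-\rho^2|x|^2-\rho^2|x'|^2}{2(1-\rho^2)}\Big)\Big].$$

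Condition on $u,u',v,v'$, and put $a=\langle u,u'\rangle$, $b=\langle v,v'\rangle$, $\mathcal U=\operatorname{span}(u,u')$ and $\mathcal V=\operatorname{span}(v,v')$. Both the kernel and the conditional law factorize over four blocks.

- The block $\mathcal U^\perp\otimes\mathcal V^\perp$ contributes $1$.
- The block $\mathcal U\otimes\mathcal V^\perp$ consists of $q-2$ planes. In each, $x$ and $x'$ are standard Gaussian multiples of unit vectors with inner product $\pm a$. The block contributes $(1-\rho^2a^2)^{-(q-2)/2}$.
- Likewise, the block $\mathcal U^\perp\otimes\mathcal V$ contributes $(1-\rho^2b^2)^{-(p-2)/2}$.
- On $\mathcal U\otimes\mathcal V$, there are independent standard normal variables $\chi,\chi'$ with $|x|^2=\sigma^2+\chi^2$, $|x'|^2=\sigma^2+\chi'^2$ and
$$\langle x,x'\rangle=ab(\sigma^2+\chi\chi')+\sigma\sqrt{(1-a^2)(1-b^2)}\,(\chi+\chi').$$

A two-dimensional Gaussian integral shows that the last block contributes

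$$(1-\rho^2)^{-1}(1-\rho^2a^2b^2)^{-1/2}e^{\mathcal E},\qquad\mathcal E:=\frac{\sigma^2\rho\,(b-\rho a)(a-\rho b)}{(1-\rho^2)(1-\rho ab)} .$$

The densities of $a$ and $b$ are at most $\sqrt p\,(1-a^2)^{(p-3)/2}$ and $\sqrt q\,(1-b^2)^{(q-3)/2}$. With

$$\Phi_1:=\frac12\log\frac{1-\rho^2a^2}{1-b^2},\qquad\Phi_2:=\frac12\log\frac{1-\rho^2b^2}{1-a^2},$$

it follows that

$$\|\Lambda_\sigma(G)\|_2^2\le\frac{\sqrt{pq}}{(1-\rho^2)^{5/2}}\int_{-1}^1\int_{-1}^1e^{\mathcal E-(q-3)\Phi_1-(p-3)\Phi_2}\,da\,db. \tag{4.1}$$

ii) *The exponent is nonpositive.* Define

$$\xi_1:=\frac{b-\rho a}{1-\rho ab},\qquad\xi_2:=\frac{a-\rho b}{1-\rho ab},\qquad\beta:=\frac{1-\rho ab}{1-\rho^2},\qquad w:=\rho a\xi_1 .$$

Then $\mathcal E=\sigma^2\rho\beta\xi_1\xi_2$, and one checks that

$$\Phi_1=\log(1+w)-\tfrac12\log(1-\xi_1^2),\qquad w=\rho\beta\xi_1\xi_2+\rho^2\beta\xi_1^2,\qquad1+w=\frac{1-\rho^2a^2}{1-\rho ab}\ge\frac1\beta .$$

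Using $\log(1+w)\ge w-\frac{w^2}2\max\{1,\frac1{1+w}\}$ and $w^2\le\rho^2\xi_1^2$ gives

$$\Phi_1\ge w-\tfrac12\rho^2\xi_1^2(1+\beta)+\tfrac12\xi_1^2\ge\rho\beta\xi_1\xi_2+\tfrac12\rho^2\beta\xi_1^2 .$$

By symmetry, $\Phi_2\ge\rho\beta\xi_1\xi_2+\frac12\rho^2\beta\xi_2^2$. The inequality of arithmetic and geometric means and the condition on $\sigma$ now yield

$$(q-3)\Phi_1+(p-3)\Phi_2\ge\rho\beta\Big((p+q-6)\xi_1\xi_2+\rho\sqrt{(p-3)(q-3)}\,|\xi_1\xi_2|\Big)\ge\mathcal E .$$

The integrand in (4.1) is thus at most one. ∎

### 4.2 Proof of Lemma 4.2

i) *A single channel.* Let $y\sim Q(z)$, and suppose $\mathrm{TV}(Q(z_1),Q(z_2))\le\tau$ for all possible values $z_1,z_2$ of $z$. The operator $\mathcal Tf(z):=\mathbb E[\mathbb E[f(z)\mid y]\mid z]$ is positive semidefinite on $L^2$ and contracts oscillations by the factor $\tau$. For bounded, centered $f$ with $\|f\|_2=1$, the spectral theorem and Jensen's inequality give

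$$\langle f,\mathcal Tf\rangle^i\le\langle f,\mathcal T^if\rangle\le\tau^i\operatorname{osc}(f).$$

Taking $i$-th roots and letting $i\to\infty$ shows $\operatorname{Var}\mathbb E[f(z)\mid y]\le\tau\operatorname{Var}f(z)$ for all bounded $f$.

ii) *Replacing the outputs one by one.* Let a uniform sign $\Theta$ select one of the two laws, and put $\mathcal I(W):=\mathbb E[\mathbb E[\Theta\mid W]^2]$. Since $\mathrm{TV}(W)=\mathbb E|\mathbb E[\Theta\mid W]|$, one has

$$\mathrm{TV}(W)^2\le\mathcal I(W)\le\mathrm{TV}(W).$$

Put $w_e:=z_e+\zeta_e$. Let $y_e':=z_e$ if $e\in S$, and let $y_e'$ be an erasure symbol otherwise. It suffices to show $\mathcal I(w,y)\le\mathcal I(w,y')$.

Fix $e$, and let $W$ consist of $w$ together with one of $y_{e'},y'_{e'}$ for each $e'\ne e$. Given $W$, the variable $z_e$ lies in $[w_e-1,w_e+1]$. Step (i), applied conditionally to $f=\mathbb E[\Theta\mid W,z_e]$, gives

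$$\mathcal I(W,y_e)-\mathcal I(W)\le\tau_e\,\mathbb E\operatorname{Var}(f\mid W)=\mathcal I(W,y_e')-\mathcal I(W).$$

Replacing all outputs in turn proves the claim. ∎

### 4.3 Completion of the proof

Let $\eta=\eta(\theta/4)$ be as in Theorem 3.4. Put $\varepsilon:=\theta\eta/4$ and $k:=\lceil C_*\log N\rceil$, with $C_*$ chosen in step (iv).

i) *Exact and smooth observations.* By Lemma 4.2 with $z_e=\langle A_e,M\rangle$, it suffices to prove $\mathrm{TV}(O')\le N^{-2}$ for

$$O':=\big((z_e+\zeta_e)_e,\ S,\ (z_e)_{e\in S}\big).$$

Bernstein's inequality gives $\#S\le(1-3\theta/4)mN$ outside an event of probability $e^{-c\theta^2mN}$. Fix such a set $S$.

ii) *Changing one singular value at a time.* Pass from $\pi_{\mu_0}$ to $\pi_{\mu_1}$ in $\ell$ steps, where step $i$ changes the law of $t_i$ from $\mu_0$ to $\mu_1$. For this step put

$$\mathcal H:=\{u_l:l\ne i\}^\perp\otimes\{v_l:l\ne i\}^\perp\cong\mathbb R^{p\times q},\qquad p=m-\ell+1,\quad q=N-\ell+1 .$$

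Condition on $(t_l,u_l,v_l)_{l\ne i}$ and $\Pi_{\mathcal H^\perp}Z$, whose joint law is not affected by the step. Then $\Pi_{\mathcal H^\perp}M$ is fixed. If $t_i\sim\mu$, the matrix $\Pi_{\mathcal H}M$ has density $\int\Lambda_{\sqrt Nt}\,d\mu(t)$ with respect to the standard Gaussian measure on $\mathcal H$. Consider the difference

$$\psi:=\int_J\Lambda_{\sqrt Nt}\,d(\mu_1-\mu_0)(t).$$

It has three properties.

- It is invariant, since each $\Lambda_\sigma$ is.
- It is orthogonal to polynomials of degree at most $k$. Indeed, the mean of such a polynomial under $\Lambda_\sigma$ is a polynomial in $\sigma$ of degree at most $k$.
- It satisfies $\|\psi\|_2\le4N^{7/4}$ for large $N$. Indeed, $(p+q-6)/N\to1+\kappa-\theta\kappa/4$ and $\lim\rho\sqrt{(p-3)(q-3)}/N\ge\frac78\sqrt\kappa$, so Lemma 4.1 applies to all $\sigma\in\sqrt NJ$.

iii) *A large weakly observed subspace.* The quadratic form $x\mapsto\sum_e\langle A_e,x\rangle^2$ has trace at most $\varepsilon mN$. It therefore has at most $\theta mN/4$ eigenvalues above $\eta$. Let $F$ consist of all $x\in\mathcal H$ that are orthogonal to the corresponding eigenvectors and to all $A_e$ with $e\in S$. Since $pq\ge(1-\theta/4)mN$,

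$$\dim F\ge\big(1-\tfrac\theta4\big)mN-\big(1-\tfrac{3\theta}4\big)mN-\tfrac\theta4mN\ge\tfrac\theta4\,pq .$$

The vectors $f_e:=\Pi_FA_e$ satisfy the hypothesis of Theorem 3.4. Under the conditioning, $O'$ is a function of the observation $O$ of that theorem, formed from $\Pi_{\mathcal H}M$.

iv) *Summation.* The two conditional laws of $O$ are at total variation distance $\frac12\mathbb E|\mathbb E[\psi(G)\mid O]|$, where the expectations refer to a standard Gaussian $G$. For large $N$, Theorem 3.4 with $\vartheta=\theta/4$ bounds this by $8N^{7/4}e^{-c\theta^2k}$, with an absolute constant $c$. Summing over the $\ell\le N$ steps gives

$$\mathrm{TV}(O')\le8N^{11/4}e^{-c\theta^2k}+e^{-c\theta^2mN}.$$

This is at most $N^{-2}$ for large $N$ if $C_*$ is a sufficiently large multiple of $\theta^{-2}$. ∎

## 5 Proofs of Theorems 2.3 and 2.8

For a continuous function $f$ on $J$, let $E_k(f)$ be its uniform distance on $J$ from the polynomials of degree at most $k$. Three classical facts are used (see Lepski et al., 1999, for the first, and DeVore and Lorentz, 1993, for the other two, which are due to Bernstein).

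- (F1) There are probability measures $\mu_0,\mu_1$ on $J$ with equal moments up to order $k$ and $\int f\,d(\mu_1-\mu_0)=2E_k(f)$.
- (F2) If $t_0$ is the midpoint of $J$, then $E_k(|\cdot-t_0|)\ge c/k$.
- (F3) A uniformly bounded family of functions with $E_k(f)\le Ce^{-ck}$ for all $k$ extends to a uniformly bounded family of holomorphic functions on a common neighborhood of $J$.

Suppose $c_\infty>\mathfrak s(P)$, and fix $\tau\in(\mathfrak s(P),c_\infty)$. Translation is continuous in $L^1$, so there is $h>0$ with

$$\mathrm{TV}(P,P*\delta_z)\le\tau\qquad\text{for }|z|\le2h. \tag{5.1}$$

Choose $\kappa\in(0,1)$ with $\tau(1+\kappa)<c_\infty$, and put $m:=\lfloor\kappa d/(1+\kappa)\rfloor$ and $N:=d-m$. Then $m/N\to\kappa$, and there is $\theta\in(0,1)$ with $\tau n\le(1-\theta)N$ for large $n$. These choices determine $J$. Finally, let $v(s):=2\operatorname{arsinh}(s/2)$, so that $0\le v(s)\le s$ for $s\ge0$.

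**Lemma 5.1** (Reduction to polynomial approximation). *For every sufficiently small $\delta>0$ there are $c_1,C_1,n_1>0$ with the following property. Let $g$ be $1$-Lipschitz, let $[xe^{-3\delta},xe^{3\delta}]\subset[\lambda_-,\lambda_+]$, and put*

$$g_x(t):=g\big(xe^{v(\delta t)}\big)+g\big(xe^{-v(\delta t)}\big).$$

*Then for all $n\ge n_1$,*

$$\mathcal R_n(g)\ge c_1E_{\lceil C_1\log n\rceil}(g_x)-C_1n^{-1/2}.$$

### 5.1 Proof of Lemma 5.1

Let $k=\lceil C_1\log n\rceil$ with $C_1>C_*$, and take $\mu_0,\mu_1$ from (F1) for $f=g_x$. For $M\sim\pi_{\mu_0}$ or $M\sim\pi_{\mu_1}$, independent of $X$, put

$$B:=\sqrt x\begin{pmatrix}I_N&0\\ \delta M/\sqrt N&I_m\end{pmatrix}.$$

i) *The data are a weak measurement.* Let $X'$ consist of the first $N$ rows of $X$, with columns $x'_1,\dots,x'_n$, and let $X''$ consist of the other $m$ rows. Observing $Y$ is equivalent to observing $X'$ and $\delta MX'/\sqrt N+X''$. Given $X'$, this is a measurement of $M$ with

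$$A_{ij}=\frac\delta{h\sqrt N}\,e_i(x'_j)^\top,\qquad Q_{ij}(z)=P*\delta_{hz},\qquad i\le m,\ j\le n .$$

By (5.1), $\sum\tau_{ij}\le\tau mn\le(1-\theta)mN$. The event $|X'|^2\le2Nn$ has probability tending to one. On it,

$$\sum_{i,j}|A_{ij}|^2\le2\delta^2h^{-2}mn\le\varepsilon mN,$$

provided $\delta$ is small. By Theorem 2.11, the total variation distance between the two laws of $Y$ tends to zero, uniformly in $g$ and $x$.

ii) *The population spectrum.* Let $s_1,\dots,s_m$ be the singular values of $M/\sqrt N$. A singular value decomposition of $M$ splits $BB^\top/x$ into an identity of size $N-m$ and $2\times2$ blocks of determinant one and trace $2+\delta^2s_i^2$. The eigenvalues of these blocks are $e^{\pm v(\delta s_i)}$. Since $\max_is_i\le3$ with probability tending to one, so does the event $B\in\mathcal B_d$.

Extend $g$ by constants outside $[\lambda_-,\lambda_+]$. Then $g_x$ is $C$-Lipschitz on $[0,\infty)$, and

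$$L_B(g)=\frac{N-m}d\,g(x)+\frac1d\sum_{i=1}^mg_x(s_i).$$

iii) *Concentration under the priors.* By Weyl's inequality, replacing $M$ by $M^0$ changes this expression by $\mathcal O(N^{-1/2})$ in $L^1$. The singular values of $M^0/\sqrt N$ are $t_1,\dots,t_\ell$ together with those of a normalized Gaussian $(m-\ell)\times(N-\ell)$ matrix. The sum of $g_x$ over the first group has variance $\mathcal O(N)$. The sum over the second group has a law that does not depend on $\mu$, and has variance $\mathcal O(1)$ by the Gaussian Poincaré inequality. Hence there are numbers $z_0,z_1$ with

$$\mathbb E_{\pi_{\mu_i}}|L_B(g)-z_i|\le Cn^{-1/2},\qquad z_1-z_0=\frac{2\ell}d\,E_k(g_x).$$

iv) *Testing.* Let $\hat L$ be any estimator and let $n$ be large. By (i), there is $i\in\{0,1\}$ such that $|\hat L-z_i|\ge(z_1-z_0)/2$ has probability at least $0.4$ under the $i$-th prior. By (ii) and (iii), the event that $B\in\mathcal B_d$ and $|L_B(g)-z_i|\le10Cn^{-1/2}$ has probability at least $0.8$. Therefore

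$$\sup_{B\in\mathcal B_d}\mathbb E|\hat L-L_B(g)|\ge0.2\Big(\frac\ell d\,E_k(g_x)-10Cn^{-1/2}\Big).$$

The ratio $\ell/d$ has a positive limit, which proves the lemma. ∎

### 5.2 Proof of Theorem 2.3

Fix $x\in(\lambda_-,\lambda_+)$ and a sufficiently small $\delta$. With $t_0$ as in (F2), the function

$$g(\lambda):=x\Big(\sqrt{\lambda/x}-\sqrt{x/\lambda}-\delta t_0\Big)_+$$

is $1$-Lipschitz and satisfies $g_x(t)=x\delta(t-t_0)_+$ on $J$. Lemma 5.1 and (F2) give $\mathcal R_n(g)\ge c/\log n$ for large $n$. Finally, $\mathcal R_n\ge\mathcal R_n(g)$ because $|\int g\,d\hat H-L_B(g)|\le W_1(\hat H,H_B)$. ∎

### 5.3 Proof of Theorem 2.8

Fix a small $\delta$. The sequence $\lceil C_1\log n\rceil$ takes every large integer value. Lemma 5.1 therefore gives $E_k(g_x)\le Ce^{-ck}$ for all $k$, uniformly in the admissible $x$. Put $\tilde g(y):=g(e^y)$ and

$$f(y,w):=\tilde g(y+w)+\tilde g(y-w),$$

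for $y\in(\log\lambda_-+3\delta,\log\lambda_+-3\delta)$ and $w$ in the interior of $v(\delta J)$. By (F3) and Cauchy's estimates, $|\partial_w^if|\le C^{i+1}i!$ on this rectangle.

As a distribution, $f$ solves $\partial_y^2f=\partial_w^2f$. Hence

$$|\partial_y^{2l}\partial_w^if|\le C^{2l+i+1}(2l+i)!\qquad\text{for all }l,i\ge0 .$$

In particular all powers of the Laplacian of $f$ are bounded, so $f$ is smooth. The inequality $\sup|u'|\le C(\sup|u|+\sup|u''|)$ on a fixed interval gives bounds of the same form for odd orders in $y$. Thus $f$ is real analytic, and so is

$$(\partial_y+\partial_w)f=2\tilde g'(y+w).$$

As $\delta\to0$, the points $y+w$ exhaust $(\log\lambda_-,\log\lambda_+)$. ∎

## 6 Proof of Theorem 2.5

Let $p_1\ge p_2\ge\dots$ be the masses of the atoms of $P$, padded with zeros, and note that $p_1<1$. Choose $K$ with $p_K>p_{K+1}$ and $\alpha:=p_1+\dots+p_K>c_\infty$. Let $\mathcal A$ be the set of the $K$ heaviest atoms. In case (a), take $K$ large enough that $\mathcal A\ne\{0\}$.

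Call $w\in\mathbb R^d\setminus\{0\}$ *good* if $w=se_i$ for some $i$ and some $s$ with $s\mathcal A=\mathcal A$, and *bad* otherwise. In case (a), the equality $s\mathcal A=\mathcal A$ forces $|s|=1$. With $x_j$ the $j$-th column of $X$, call $j$ a *hit* of $w$ if $w^\top x_j\in\mathcal A$.

i) *Hit probabilities.* Every $K$-point set other than $\mathcal A$ has $P$-mass at most $\alpha-(p_K-p_{K+1})$. This bounds the hit probability of a bad $w$ with one nonzero entry.

If $w$ has at least two nonzero entries, write $w^\top x_j=w_iX_{ij}+\xi$ with $w_i\ne0$. The variable $\xi$ is independent of $X_{ij}$ and has no atom heavier than $p_1$. The equality $(\mathcal A-\xi)/w_i=\mathcal A$ holds for at most one value of $\xi$. Every bad $w$ thus has hit probability at most

$$\alpha_0:=\alpha-(1-p_1)(p_K-p_{K+1})<\alpha .$$

By the Kolmogorov–Rogozin inequality (Rogozin, 1961), a sum of $r$ independent variables, none having an atom heavier than $p_1$, has no atom heavier than $C/\sqrt{(1-p_1)r}$. Hence a vector with $r$ nonzero entries has hit probability at most $C'/\sqrt r$. Fix $\alpha'$ with $\max(\alpha_0,c_\infty)<\alpha'<\alpha$.

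ii) *No bad vector has $\alpha'n$ hits.* Suppose a bad $w$ with support $I$ has at least $\alpha'n$ hits. Among its hits, choose a maximal set $J_0$ for which the restrictions of the $x_j$ to $I$ are linearly independent. Put $a_j:=w^\top x_j\in\mathcal A$ for $j\in J_0$. Then $\#J_0\le\#I$, and every vector supported in $I$ that solves these $\#J_0$ equations shares all hits of $w$.

Now fix a triple $(I,J_0,(a_j))$ and condition on $(x_j)_{j\in J_0}$. If the equations have a bad solution with support $I$, select one. The triple can arise as above only if this selected vector has at least $\alpha'n-\#I$ hits among the remaining, independent columns.

There are at most $2^{d+n}K^d$ triples. Those with $\#I\ge r_0$ have total probability at most

$$2^{d+2n}K^d\big(C'/\sqrt{r_0}\big)^{\alpha'n-d},$$

which is at most $e^{-n}$ for a large constant $r_0$ and all large $n$. Only polynomially many triples have $\#I<r_0$, and each has probability at most $e^{-cn}$ by Hoeffding's inequality.

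iii) *Recovery.* By Hoeffding's inequality and (ii), with probability at least $1-Ce^{-cn}$ every $e_i$ has at least $\alpha'n$ hits and no bad vector does. On this event $X$ has rank $d$. Indeed, if $w^\top X=0$, then $e_1+sw$ and $e_2+sw$ are good or zero for all $s$, which forces $w=0$.

The row spaces of $Y$ and $X$ agree. The nonzero vectors in this space with at least $\alpha'n$ entries in $\mathcal A$ are therefore exactly the $sX_i$ with $s\ne0$ and $s\mathcal A=\mathcal A$. Select one from each of these $d$ lines, scaled to length $\sqrt n$ in case (b), and use them as the rows of $\hat X$. Solve $Y=\hat B\hat X$ and put $\hat\Sigma:=\hat B\hat B^\top$. This proves (a) and (b). If the search fails, put $\hat\Sigma:=I$.

iv) *Risk bounds.* Estimate $H_B$ by the eigenvalues of $\hat\Sigma$, clipped to $[\lambda_-,\lambda_+]$. The loss is bounded, which settles case (a). In case (b), Lidskii's inequality bounds the loss on the above event by $\frac{\lambda_+}d\sum_i\big||X_i|^2/n-1\big|$. Under (A3) this has mean $\mathcal O(n^{-1/2})$. ∎

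## A Proofs of auxiliary lemmas

### A.1 Proof of Lemma 2.4

For $t\in[1,2]$ and a probability measure $H$ on $[\lambda_-,\lambda_+]$, define

$$u(t):=\frac1n\operatorname{tr}\Big(\frac1nY^\top Y+t\Big)^{-1},\qquad r_H(t):=1-tu(t)-c_n\int\frac{u(t)\lambda}{1+u(t)\lambda}\,dH(\lambda).$$

Let $\hat H$ minimize $\int_1^2|r_H(t)|\,dt$, and put $\Delta:=\int_1^2|r_{H_B}(t)|\,dt$. All bounds below are uniform in $B\in\mathcal B_d$.

i) *The Marchenko–Pastur equation with an error term.* This is the usual leave-one-out argument (see Bai and Silverstein, 2010). Let $y_j$ be the columns of $Y$ and $S=YY^\top/n$. Put

$$R=(S+t)^{-1},\quad R_j=\big(S-\tfrac1ny_jy_j^\top+t\big)^{-1},\quad\beta_j=\big(1+\tfrac1ny_j^\top R_jy_j\big)^{-1},\quad\beta=\big(1+\tfrac1n\mathbb E\operatorname{tr}\Sigma R\big)^{-1}.$$

Then $tu(t)=\frac1n\sum_j\beta_j$ and $y_j^\top R=\beta_jy_j^\top R_j$. For every matrix $A$ one has $|\operatorname{tr}A(R-R_j)|\le\|A\|$, so the Efron–Stein inequality gives $\operatorname{Var}(\operatorname{tr}\Sigma R)\le Cn$. By (A3), $\operatorname{Var}(y_j^\top Ay_j)\le Cn\|A\|^2$ for deterministic $A$. Consequently $\mathbb E(\beta_j-\beta)^2\le C/n$.

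With $\bar R:=(t+\beta\Sigma)^{-1}$, the resolvent identity reads

$$\frac1n\operatorname{tr}\Sigma(R-\bar R)=\frac1n\sum_j\Big(\frac\beta n\operatorname{tr}(\Sigma\bar R\Sigma R)-\frac{\beta_j}n\,y_j^\top R_j\Sigma\bar Ry_j\Big).$$

By the preceding bounds, each summand has mean $\mathcal O(n^{-1/2})$. Hence $1-\beta=\frac\beta n\operatorname{tr}\Sigma\bar R+\mathcal O(n^{-1/2})$. Replacing $\beta$ by $tu(t)$ gives $\mathbb E\Delta\le Cn^{-1/2}$.

ii) *Analytic continuation.* Let

$$\Phi(z):=\int\frac\lambda{\lambda-z}\,d(\hat H-H_B)(\lambda)=z\int\frac{d(\hat H-H_B)(\lambda)}{\lambda-z}.$$

Minimality of $\hat H$ gives $\int_1^2|\Phi(-1/u(t))|\,dt\le2\Delta/c_n$. The function $u$ is decreasing, with $u\le1$ and $|u'|\le1$. The event $\operatorname{tr}S\le2\lambda_+d$ fails with probability $\mathcal O(n^{-2})$. On this event, Jensen's inequality gives $u(2)\ge c$ and $u(1)-u(2)\ge c$.

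Thus $\int|\Phi|\le C\Delta$ over an interval of length at least $c$ in $[-C,-1]$, which may be taken from a fixed finite family. As $\Phi$ is bounded and Lipschitz there, $|\Phi|\le C\sqrt\Delta$ on that interval. Also, $\Phi$ is uniformly bounded outside each neighborhood of $[\lambda_-,\lambda_+]$. Let $\mathcal C$ be an ellipse in the right half-plane with foci $\lambda_\pm$. The two-constants theorem gives $\omega\in(0,1)$ with $|\Phi|\le C\Delta^\omega$ on $\mathcal C$. By Cauchy's formula,

$$\Big|\int g\,d(\hat H-H_B)\Big|\le C\Delta^\omega\sup_{\mathcal C}|g|$$

for all $g$ holomorphic on and inside $\mathcal C$. This proves the polynomial rate.

iii) *Lipschitz functions.* By Jackson's theorem, a $1$-Lipschitz $g$ with $g(\lambda_-)=0$ is within $C/k$ of a polynomial of degree $k$ on $[\lambda_-,\lambda_+]$. This polynomial is bounded by $C^k$ on $\mathcal C$. Hence

$$\mathbb E\,W_1(\hat H,H_B)\le C/k+C^kn^{-\omega/2}.$$

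Taking $k$ to be a small multiple of $\log n$ finishes the proof. ∎

### A.2 Proof of Lemma 3.3

Let $|x|<1$ and $u=1-x^2$. For complex $z$ with $|z-x|\le u/20$ one has $|(1-z^2)^{-1}-u^{-1}|\le1/(4u)$. Cauchy's estimate gives $|\phi^{(a)}(x)|\le Ca!\,(20/u)^ae^{-3/(4u)}$. Therefore

$$\frac{\phi^{(a)}(x)^2}{\phi(x)}\le C(a!)^2(20/u)^{2a}e^{-1/(2u)}\le C\,40^{2a}(a!)^2(2a)!\le C\,80^{2a}(a!)^4 .$$

Integration over $(-1,1)$ proves the claim for $a\ge1$, and $I_0=1$. ∎

## B List of symbols

| Symbol | Meaning |
|---|---|
| $\mathfrak a(P)$, $\mathfrak s(P)$ | atomic and singular mass of the entry law (Subsection 1.1) |
| $A_e$, $Q_e$, $\tau_e$ | matrices, kernels and contraction coefficients of a measurement (Definition 2.9) |
| $\mathcal B_d$ | the class of well-conditioned matrices $B$ (Subsection 1.1) |
| $E_k(f)$ | error of best polynomial approximation on $J$ (Section 5) |
| $\mathcal H$, $F$ | the matrix space and its weakly observed subspace (Section 3) |
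| $J$, $\ell$, $\pi_\mu$ | range and number of planted singular values, and the prior (Definition 2.10) |
| $\Lambda_\sigma$ | density of the model with one planted singular value (Lemma 4.1) |
| $\mathcal R_n$, $\mathcal R_n(g)$ | minimax risks (Subsection 1.1) |
| $\phi$, $\zeta_e$ | the smooth compactly supported density, and noise drawn from it (Section 3) |

## References

Bai, Z., Chen, J., and Yao, J. (2010). On estimation of the population spectral distribution from a high-dimensional sample covariance matrix. *Aust. N. Z. J. Stat.*, 52.

Bai, Z. and Silverstein, J. W. (2010). *Spectral Analysis of Large Dimensional Random Matrices*. Springer.

Bakshi, A., Singh, A. V., and Tan, X. (2026). Optimal spectrum estimation. arXiv:2609.30171.

Bhattacharyya, A. (1946). On some analogues of the amount of information and their use in statistical estimation. *Sankhyā*, 8.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.*, 39.

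Chatterjee, S. (2007). Concentration of Haar measures, with an application to random matrices. *J. Funct. Anal.*, 245.

Deitmar, B. (2025). Estimation of population linear spectral statistics by Marchenko–Pastur inversion. arXiv:2504.03390.

DeVore, R. A. and Lorentz, G. G. (1993). *Constructive Approximation*. Springer.

El Karoui, N. (2008). Spectrum estimation for large dimensional covariance matrices using random matrix theory. *Ann. Statist.*, 36.

Fanizza, M., O'Donnell, R., and Wadhwa, C. (2026). Spectrum estimation is almost as hard as tomography. arXiv:2607.29680.

Kabashima, Y., Krzakala, F., Mézard, M., Sakata, A., and Zdeborová, L. (2016). Phase transitions and sample complexity in Bayes-optimal matrix factorization. *IEEE Trans. Inform. Theory*, 62.

Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. *Ann. Statist.*, 45.

Ledoit, O. and Wolf, M. (2015). Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions. *J. Multivariate Anal.*, 139.

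Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields*, 113.

Li, W., Chen, J., Qin, Y., Bai, Z., and Yao, J. (2013). Estimation of the population spectral distribution from a large dimensional sample covariance matrix. *J. Statist. Plann. Inference*, 143.

Li, Y., Nguyen, H. L., and Woodruff, D. P. (2014). On sketching matrix norms and the top singular vector. *Proc. SODA*.

Odlyzko, A. M. (1988). On subspaces spanned by random selections of $\pm1$ vectors. *J. Combin. Theory Ser. A*, 47.

Perry, A., Wein, A. S., Bandeira, A. S., and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.*, 46.

Polyanskiy, Y. and Wu, Y. (2017). Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*. Springer.

Rogozin, B. A. (1961). An estimate for concentration functions. *Theory Probab. Appl.*, 6.

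Spielman, D. A., Wang, H., and Wright, J. (2012). Exact recovery of sparsely-used dictionaries. *Proc. COLT*.

Wang, Q. (2026). A unified complexity framework for quantum property testing. arXiv:2608.02600.

Yang, L. F. (2026). Near-optimal bounds for sketching the Schatten norms. arXiv:2608.22247.
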